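\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\Op}{\hat{\cal O}}
\newcommand{\Hh}{\hat{H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Reality from maximizing overlap for non-diagonalizable Hamiltonians
and arbitrary inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the future-included complex action theory, Nagao and Nielsen showed that the
normalized matrix element of a $Q$-Hermitian operator is real when the past and
future states maximize the transition amplitude. They assumed that the Hamiltonian
is diagonalizable, and that the states are normalized with an inner product $I_Q$
built to make it normal. We remove both assumptions. First, we prove an exact reality
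theorem for Hamiltonians with Jordan blocks, using an explicit time-dependent inner
product that equals $I_Q$ at both ends. Second, we determine in finite dimensions all
time-independent inner products for which the theorem holds. There are none when a
dominant eigenvalue is defective. Third, we normalize the states with arbitrary inner
products, and show that a proper inner product and a Hermitian Hamiltonian emerge from
the maximization, with an explicit rate. For one dominant energy this happens for every
long duration. For several dominant energies, with the duration also selected by the
maximization, it happens for all normalizations if and only if these energies are
non-resonant.
\end{abstract}

\section{Introduction}

The Feynman path integral can be written down for a complex action as well as for a
real one. The complex action theory (CAT)~\cite{Bled2006} takes this possibility
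seriously, and must then explain why the world looks as if its action were real. In the
future-included version, a past state $|A\rangle$ and a future state $\langle B|$ are
both given. The part of the expectation value is played by the normalized matrix element
$\langle\Op\rangle^{BA}=\langle B(t)|\Op|A(t)\rangle/\langle B(t)|A(t)\rangle$
\cite{Bled2006,NN2013}, which is the weak value~\cite{AAV} when the action is real.
This quantity is complex in general.

Nagao and Nielsen answered this difficulty with their maximization
principle~\cite{NN2015,NN2017a,NN2017b}. Let $\Hh$ be diagonalizable, with the imaginary
parts of its eigenvalues bounded above. Let $I_Q$ be a proper inner product, i.e., one in
which the eigenstates are orthonormal~\cite{NN2011} (see also Ref.~\cite{Geyer}). Their
theorem says that, if the two states are $I_Q$-normalized and maximize
$|\langle B|A\rangle|$, then $\langle\Op\rangle^{BA}$ is real for every $Q$-Hermitian
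$\Op$ and develops under the $Q$-Hermitian part of $\Hh$. They later applied it to a
complex oscillator~\cite{NN2019}. They also gave a periodic variant, in which the period
is adjusted to maximize $|\Tr e^{-i\Hh T}|$ and the ratios of level spacings are taken
to be rational~\cite{NN2022}. Without maximization, they argued for an approximate
long-time correspondence with the future-not-included theory~\cite{NN2013,NN2023}, and
noted that a long time development alone does not give reality~\cite{NN2023}.

The reality theorems in these works have two restrictions. One is diagonalizability,
which excludes exceptional points. The other is that $I_Q$ is built into the quantity to
be maximized. One may therefore suspect that reality has been put in by hand. Indeed,
with the usual inner product the conclusion already fails for $2\times2$ matrices, as we
shall see.

In this paper we lift both restrictions. Theorem~1 is an exact maximization principle for
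Hamiltonians with Jordan blocks, and contains the theorem of Nagao and Nielsen as a special
case. Theorem~2 shows that the time-dependent inner product used there cannot be avoided.
Theorem~3 allows arbitrary normalizations and approximately maximizing states, and gives
a necessary and sufficient condition for reality to emerge.

Several of our tools are known. Writing a Jordan block as a spin ladder operator is the
Jacobson--Morozov construction, which is familiar at exceptional points~\cite{Graefe}.
Rescaling such a block by powers of $J_z$ is familiar from Schmid's $SL_2$-orbit
theorem~\cite{Schmid}. Time-dependent metrics are well
studied~\cite{Mostafazadeh}, also at exceptional points~\cite{FringFrith,Ju}. There they
are chosen to conserve the norm of every state, whereas ours is fixed by conditions at both
ends and does not conserve norms. Maximal amplification is described by singular
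vectors~\cite{TE}, and the link between optimal phases and block-diagonal rescalings has
a counterpart in the theory of the structured singular value~\cite{PD}.

Section~2 sets up the theory and defines the inner product. The theorems are stated in
section~3 and proved in section~4. We discuss their consequences and limits in section~5.

\section{Future-included theory and proper inner product for Jordan chains}

We set $\hbar=1$, take the initial and final times to be $0$ and $T>0$, and write
$U(t)=e^{-i\Hh t}$. The future state is regarded as a linear functional, and
\begin{equation}
|A(t)\rangle=U(t)|A(0)\rangle,\qquad \langle B(t)|=\langle B(T)|U(T-t).
\end{equation}
The amplitude $\langle B|A\rangle\equiv\langle B(t)|A(t)\rangle$ does not depend on $t$.
The normalized matrix element is
\begin{equation}
\langle\Op\rangle^{BA}=\Tr\bigl(\rho(t)\Op\bigr),\qquad
\rho(t)\equiv\frac{|A(t)\rangle\langle B(t)|}{\langle B|A\rangle}.
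\end{equation}
No inner product has been used so far. Given two inner products $I_A$ and $I_B$, we call a
pair of states normalized if $|A(0)\rangle$ has $I_A$-norm one and
$\langle B(T)|=I_B(v,\cdot)$ for a vector $v$ of $I_B$-norm one. The supremum $M(T)$ of
$|\langle B|A\rangle|$ over normalized pairs is the operator norm of $U(T)$ from $I_A$ to
$I_B$. A pair attaining it is called maximizing. For $I_A=I_B=I_Q$ this is the setting of
Ref.~\cite{NN2017b}, with $Q$ absorbed into the bra.

For an inner product $I_Q(u,v)=\langle u|Q|v\rangle$ we write
$\langle u|_Q=\langle u|Q$, and $\dag^Q$ for the adjoint. Observables are taken to be
bounded. For any $I_Q$,
\begin{equation}
\langle\Op\rangle^{BA}\ \text{is real for all $Q$-Hermitian $\Op$}
\ \Leftrightarrow\ \rho^{\dag^Q}=\rho
\ \Leftrightarrow\ \langle B(t)|\propto\langle A(t)|_Q .
\label{criterion}
\end{equation}
The first equivalence follows by trying $\Op=i(\rho-\rho^{\dag^Q})$. The second holds
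because $\rho$ is an idempotent of rank one.

Suppose now that $\Hh$ has a basis of Jordan chains $|\alpha,k\rangle$,
$k=0,\dots,n_\alpha$, with eigenvalues $\lambda_\alpha$. Every matrix has such a basis. We
also allow countably many chains, provided that $n_\alpha$ and $\im\lambda_\alpha$ are
bounded above. Fix any time scale $\tau>0$, and rescale the vectors so that
\begin{equation}
(\Hh-\lambda_\alpha)|\alpha,k\rangle
=\tau^{-1}\sqrt{(k+1)(n_\alpha-k)}\;|\alpha,k+1\rangle .
\label{chain}
\end{equation}
Let $I_Q$ be the inner product in which this chain basis is orthonormal, and complete the
space with respect to it. Each chain is then a multiplet of spin $j_\alpha=n_\alpha/2$, with
$Q$-Hermitian generators $J_x,J_y,J_z$ such that
\begin{equation}
\Hh=\Lambda+\frac{J_x-iJ_y}{\tau},\qquad
J_z|\alpha,k\rangle=(j_\alpha-k)|\alpha,k\rangle .
\end{equation}
Here $\Lambda$ equals $\lambda_\alpha$ on the chain $\alpha$, so it commutes with the
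generators. We define a time-dependent inner product by
\begin{equation}
r(t)\equiv\sqrt{\tau^2+t(T-t)},\qquad
D(t)\equiv\left(\frac{r(t)}{\tau}\right)^{J_z},\qquad
Q(t)\equiv Q\,D(t)^2 .
\label{Qt}
\end{equation}
It does not depend on the states, and $Q(0)=Q(T)=Q$. For diagonalizable $\Hh$ we have
$D(t)=1$, and we recover the proper inner product of Ref.~\cite{NN2011}. The
$Q(t)$-Hermitian operators are exactly the operators
\begin{equation}
\Op_t\equiv D(t)^{-1}\Op D(t)\qquad\text{with $\Op$ $Q$-Hermitian}.
\end{equation}
Since $D\Hh D^{-1}=\Lambda+(J_x-iJ_y)/r$, the $Q(t)$-Hermitian part of $\Hh$ is
$D(t)^{-1}\hat h(t)D(t)$, where
\begin{equation}
\hat h(t)\equiv\re\Lambda+\frac{J_x}{r(t)} .
\end{equation}

The graph of $r(t)$ is a circular arc of radius $R=\sqrt{\tau^2+T^2/4}$. We introduce
$\theta(t)\in(0,\pi)$ and $\phi(t)$ by
\begin{equation}
t-\frac T2=-R\cos\theta,\qquad r=R\sin\theta,\qquad
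\phi(t)\equiv\ln\frac{\tan(\theta(t)/2)}{\tan(\theta_0/2)},
\end{equation}
where $\theta_0\equiv\theta(0)=\arctan(2\tau/T)$. They obey
\begin{gather}
\dot\theta=\frac1r,\qquad \dot\phi=\frac{1}{r\sin\theta},\qquad \dot r=\cot\theta,
\label{derivs}\\
\theta(T)=\pi-\theta_0,\qquad
\Phi\equiv\phi(T)=2\operatorname{arsinh}\frac{T}{2\tau},\qquad
\Phi-\phi(t)=\phi(T-t).
\end{gather}
For coefficients $a_\alpha$ with $\sum_\alpha|a_\alpha|^2=1$ we put
\begin{equation}
|\tilde A(t)\rangle\equiv e^{-i\theta(t)J_x}\sum_\alpha a_\alpha\,
e^{-it\re\lambda_\alpha}|\alpha,0\rangle .
\label{Atilde}
\end{equation}
This state is $Q$-normalized. By $\dot\theta=1/r$, it solves the Schr\"odinger equation
with the $Q$-Hermitian Hamiltonian $\hat h(t)$.

\section{Extended theorems of the maximization principle}

Let $\cA_T$ be the set of chains on which $T\im\lambda_\alpha+\Phi j_\alpha$ is largest.
Since $\Phi/T$ decreases strictly with $T$, two chains of different lengths can tie for at
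most one value of $T$. In the exceptional case that $\cA_T$ contains such a tie, we multiply
$D(t)$ on each chain by the number $e^{j_\alpha(t\Phi/T-\phi(t))}$. This changes neither
$D(0)$, $D(T)$ nor $\hat h(t)$.

\vspace{0.4cm}
\noindent
{\bf Theorem 1. Maximization principle without diagonalizability}\\
{\em Let $\Hh$ have a chain basis as in section~2, and let $I_A=I_B=I_Q$. Maximizing pairs
exist if and only if $\cA_T$ is not empty, as is always the case in finite dimensions. For
each maximizing pair there is a state (\ref{Atilde}), supported on $\cA_T$, such that
\begin{equation}
\langle\Op_t\rangle^{BA}=\langle\tilde A(t)|_Q\,\Op\,|\tilde A(t)\rangle
\label{exact}
\end{equation}
for all $\Op$ and all $0\le t\le T$. Hence the normalized matrix element of every
$Q(t)$-Hermitian operator is real, and it develops under the $Q$-Hermitian Hamiltonian
$\hat h(t)$. Any other inner product that keeps the chain basis orthogonal and gives
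reality at time $t$ is a multiple of $I_{Q(t)}$ on the chains occupied by the pair.}
\vspace{0.4cm}

Next we ask when a time-independent inner product suffices. Let $\beta$ be the largest
imaginary part of an eigenvalue, and call the eigenvalues attaining it dominant. An
eigenvalue is defective if it has a chain with $n_\alpha>0$.

\vspace{0.4cm}
\noindent
{\bf Theorem 2. Exact scope of time-independent inner products}\\
{\em Let $\Hh$ be a finite matrix, and let $I_A=I_B=I_{Q'}$ be any inner product. For a
given $T$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every maximizing pair, $\langle\Op\rangle^{BA}$ is real for all
$Q'$-Hermitian $\Op$ and all $0\le t\le T$.
\item[(ii)] There is an $I_{Q'}$-orthogonal decomposition
$\Hh=(\hat h_0+i\beta)\oplus\Hh'$ in which $\hat h_0$ is $Q'$-Hermitian and
$\|e^{-i\Hh'T}\|_{Q'}<e^{\beta T}$. The second summand may be absent.
\end{enumerate}
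Such a $Q'$ exists if and only if no dominant eigenvalue is defective. If one is
defective, then for every $Q'$, every $T$ and every maximizing pair, reality for all
$Q'$-Hermitian $\Op$ holds at no more than finitely many instants.}
\vspace{0.4cm}

Finally we let the normalizations be unrelated to $\Hh$. We start from a Hilbert space with
its usual inner product $I$, on which $U(t)$, $t\ge0$, is a strongly continuous semigroup.
We assume the following {\em gap condition}. The space is a direct sum $V\oplus W$ of closed
invariant subspaces, not necessarily orthogonal. The space $V\neq0$ has a Riesz basis
(a basis that is orthonormal in some equivalent inner product) of chains (\ref{chain}) of
bounded length, all with $\im\lambda_\alpha=\beta$. On $W$ we have
$\|U(t)|_W\|\le\text{const}\cdot e^{(\beta-\gamma)t}$ with $\gamma>0$.

Every matrix satisfies this condition. So does every $\Hh$ with non-empty spectrum for
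which some $U(t)$ is compact, with $\dim V<\infty$~\cite[Sec.~V.3]{EN}. We extend the
definitions of section~2 by taking $W$ to be $I_Q$-orthogonal to $V$, with $I_Q=I$ and
$D(t)=1$ on $W$. On $V$ we use Eq.~(\ref{Qt}) with no modification for ties.

Let $n=2j$ be the largest $n_\alpha$ in $V$, and let $\cA$ be the set of chains attaining
it. Let $\cE$ be the set of distinct values of $E_\alpha\equiv\re\lambda_\alpha$ for
$\alpha\in\cA$; we call them the dominant energies. They are {\em resonant} if there are
finitely many integers $m_E$, not all zero, with
\begin{equation}
\sum_E m_E=0,\qquad\sum_E m_E\,E=0 .
\label{resonance}
\end{equation}
A set of one or two energies is never resonant, and almost every larger finite set is
non-resonant.

Let $I_A$ and $I_B$ be any inner products equivalent to $I$; the simplest choice is
$I_A=I_B=I$. We shall see that $M(T)$ is of the order of
$Z(T)\equiv e^{\beta T+j\Phi}$, so we put
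$\sigma\equiv\limsup_{T\to\infty}M(T)/Z(T)$. A normalized pair is called
{\em $\eta$-maximal} if
\begin{equation}
|\langle B|A\rangle|\ge(1-\eta)\,\sigma Z(T).
\end{equation}
This means that the states and the duration together nearly maximize the amplitude, once
its overall growth is divided out. For each $\eta>0$ such pairs exist for arbitrarily large
$T$. We also put
\begin{equation}
\epsilon(t)\equiv
\begin{cases}
e^{-\gamma t}+e^{-\gamma(T-t)}&(n=0),\\
\sqrt{\tau/r(t)}&(n>0).
\end{cases}
\end{equation}
In both cases $\epsilon(t)$ is small when $t$ is far from both ends.

\vspace{0.4cm}
\noindent
{\bf Theorem 3. Maximization principle for arbitrary inner products}\\
{\em Assume the gap condition. There are constants $C$ and $T_0$, depending only on $\Hh$,
$\tau$, the chain basis, $I_A$ and $I_B$, such that the following holds for $T\ge T_0$ and
$0\le\eta\le1/2$.
\begin{enumerate}
\item[(a)] Suppose that the eigenstates $|\alpha,n\rangle$, $\alpha\in\cA$, are
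$I_B$-orthonormal. This can always be arranged if there is only one dominant energy. Then
for each $\eta$-maximal pair there is a state (\ref{Atilde}), supported on $\cA$, such that
\begin{equation}
\left|\langle\Op_t\rangle^{BA}-\langle\tilde A(t)|_Q\,\Op\,|\tilde A(t)\rangle\right|
\le C\,\|\Op\|_Q\bigl(\epsilon(t)+\sqrt\eta\,\bigr)
\label{bound}
\end{equation}
for all $\Op$ and all $0\le t\le T$. Every maximizing pair, at every $T\ge T_0$, obeys
this bound with $\eta=0$.
\item[(b)] Suppose that $\cE$ is non-resonant. Then each $\eta$-maximal pair obeys
Eq.~(\ref{bound}) after a change of the chain basis, and hence of $Q$. The change may depend
on the pair but not on $t$ or $\Op$. It mixes and rescales only chains in $\cA$ with equal
eigenvalues, and both it and its inverse have norm at most $C$.
\item[(c)] Suppose that $\cE$ is resonant. Then there are an inner product $I_A=I_B$ and a
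number $c_0>0$ such that every $\frac12$-maximal pair with sufficiently large $T$ has
$|\im\langle P_E\rangle^{BA}|\ge c_0$ for some $E\in\cE$. Here $P_E$ is the projector onto
the chains with eigenvalue $E+i\beta$, which is $Q(t)$-Hermitian for every chain basis.
\end{enumerate}
Thus reality emerges for all normalizations if and only if the dominant energies are
non-resonant.}
\vspace{0.4cm}

\section{Proof of the theorems}

We begin with an exact factorization, valid on the span of the chains:
\begin{equation}
D(t)U(t)=e^{-i\Lambda t}\,e^{-i\theta(t)J_x}\,e^{\phi(t)J_z}\,e^{i\theta_0J_x}.
\label{fact}
\end{equation}
To verify it, we work on one chain and remove the common factor $e^{-i\lambda_\alpha t}$.
Both sides equal $1$ at $t=0$. For the left side $X(t)$ we have
\begin{equation}
\dot XX^{-1}=\frac{\dot r}{r}J_z-\frac{i}{r}(J_x-iJ_y)
=-\frac ir J_x+\frac{\cos\theta\,J_z-\sin\theta\,J_y}{r\sin\theta}.
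\end{equation}
For the right side the same quantity is
\begin{equation}
-i\dot\theta J_x+\dot\phi\,e^{-i\theta J_x}J_ze^{i\theta J_x}
=-i\dot\theta J_x+\dot\phi\,(\cos\theta\,J_z-\sin\theta\,J_y).
\end{equation}
They agree by Eq.~(\ref{derivs}), which proves Eq.~(\ref{fact}). Using $D(T)=1$ and
$U(T-t)D(t)^{-1}=U(T)[D(t)U(t)]^{-1}$ on each chain, we also get
\begin{equation}
U(T-t)D(t)^{-1}=e^{-i\Lambda(T-t)}\,e^{-i(\pi-\theta_0)J_x}\,
e^{(\Phi-\phi(t))J_z}\,e^{i\theta(t)J_x}.
\label{fact2}
\end{equation}

\subsection{Non-diagonalizable Hamiltonians case}

At $t=T$, Eq.~(\ref{fact}) is a singular value decomposition with respect to $I_Q$:
\begin{equation}
U(T)=\left[e^{-iT\re\Lambda}e^{-i(\pi-\theta_0)J_x}\right]
e^{T\im\Lambda+\Phi J_z}\;e^{i\theta_0J_x}.
\end{equation}
The singular values are $\exp[T\im\lambda_\alpha+\Phi(j_\alpha-k)]$. Their supremum $M(T)$
is attained exactly for $k=0$ and $\alpha\in\cA_T$. So maximizing pairs exist exactly when
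$\cA_T$ is not empty, and they are
\begin{equation}
|A(0)\rangle=|\tilde A(0)\rangle,\qquad
\langle B(T)|=e^{i\chi}\langle\tilde A(T)|_Q ,
\end{equation}
with $a$ supported on $\cA_T$ and $\chi$ real.

Suppose first that all chains in $\cA_T$ have the same $j_\alpha$. Then they also have the
same $\im\lambda_\alpha$, so $z(t)=e^{t\im\lambda_\alpha+\phi(t)j_\alpha}$ does not depend
on $\alpha\in\cA_T$. Eqs.~(\ref{fact}) and (\ref{fact2}) give
\begin{equation}
D(t)|A(t)\rangle=z(t)|\tilde A(t)\rangle,\qquad
\langle B(t)|D(t)^{-1}=e^{i\chi}\frac{M(T)}{z(t)}\langle\tilde A(t)|_Q .
\label{aligned}
\end{equation}
In the case of a tie, the modified $D(t)$ gives the same two equations with
$z(t)=M(T)^{t/T}$. Eq.~(\ref{exact}) follows at once. Its right side is an ordinary
expectation value in a state developing under $\hat h(t)$, so it is real for $Q$-Hermitian
$\Op$, and
\begin{equation}
\frac{d}{dt}\langle\Op_t\rangle^{BA}
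=i\langle\tilde A(t)|_Q\,[\hat h(t),\Op]\,|\tilde A(t)\rangle
\end{equation}
whenever the commutator is defined.

For the uniqueness we use the rotation formula
\begin{equation}
e^{-i\theta J_x}|\alpha,0\rangle=\sum_{k=0}^{n_\alpha}(-i)^k\binom{n_\alpha}{k}^{1/2}
\cos^{n_\alpha-k}\frac\theta2\;\sin^k\frac\theta2\;|\alpha,k\rangle .
\label{coherent}
\end{equation}
Since $0<\theta<\pi$, all components of $|A(t)\rangle$ in an occupied chain are non-zero.
If the chain basis is orthogonal, the proportionality in Eq.~(\ref{criterion}) therefore
fixes the squared norm of each such basis vector, up to one common factor. This completes
the proof of Theorem~1.

\subsection{Time-independent inner products case}

Here norms and adjoints refer to $I_{Q'}$, and we put $K=(\Hh-\Hh^\dag)/2i$. Suppose that
a maximizing pair gives reality at infinitely many instants in $[0,T]$. The matrix
$\rho(t)=U(t)\rho(0)U(-t)$ is analytic in $t$, so Eq.~(\ref{criterion}) gives
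$\rho(t)^\dag=\rho(t)$ for all real $t$. Comparing $\dot\rho=-i[\Hh,\rho]$ with its
adjoint, we find $[K,\rho(t)]=0$. Thus $|A(t)\rangle$ is an eigenvector of $K$. Its
eigenvalue is continuous in $t$, and hence is a constant $\beta'$.

The span of the vectors $|A(t)\rangle$ is invariant under $\Hh$, and $\Hh-i\beta'$ is
Hermitian on it. It follows that $\beta'\le\beta$ and
$M(T)=\|A(T)\|=e^{\beta'T}$. But $M(T)$ is at least the spectral radius $e^{\beta T}$ of
$U(T)$. Therefore
\begin{equation}
M(T)=e^{\beta T},\qquad K|A(0)\rangle=\beta|A(0)\rangle,
\label{rigid}
\end{equation}
and $|A(0)\rangle$ is a sum of dominant eigenstates. In particular the powers of
$e^{-\beta T}U(T)$ are bounded, which is impossible if a dominant eigenvalue is defective.
This proves the last assertion of Theorem~2.

Assume (i). By Eq.~(\ref{rigid}), every normalized dominant eigenstate $u$ is the past state
of a maximizing pair. Hence $Ku=\beta u$, and $u$ is also an eigenstate of
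$\Hh^\dag=\Hh-2iK$. The span $V$ of these states is thus invariant under $\Hh$ and
$\Hh^\dag$, and $\Hh-i\beta$ is Hermitian on it. So $V^\perp$ is invariant as well. We have
shown that every maximizing past state lies in $V$, so the norm of $U(T)$ on $V^\perp$ is
smaller than $e^{\beta T}$. This is (ii).

Conversely, under (ii) every maximizing pair lies in the first summand, where
$e^{-\beta t}U(t)$ is unitary. Then $\langle B(t)|\propto\langle A(t)|_{Q'}$ for all $t$,
which is (i).

Finally, if no dominant eigenvalue is defective, take $Q'=Q$ from section~2, with
$\tau>j_\alpha/(\beta-\im\lambda_\alpha)$ for all non-dominant chains. Since
$\Phi\le T/\tau$, these chains have $T\im\lambda_\alpha+\Phi j_\alpha<\beta T$, and (ii)
holds for every $T$. This proves Theorem~2.

\subsection{Arbitrary inner products: reduction to the dominant chains}

From now on $T\ge2\tau$. Each $O(\cdot)$ is a norm bound that is uniform in $t$, $T$,
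$\eta$ and the pair. Let $F$ map a state to the vector in $\ell^2(\cA)$ of its coefficients
along $|\alpha,0\rangle$, $\alpha\in\cA$. With $\dag$ referring to $I_Q$ and $\ell^2(\cA)$,
we define
\begin{equation}
\Gamma_t\equiv\operatorname{diag}(e^{-iE_\alpha t}),\qquad
Y(t)\equiv e^{-i\theta(t)J_x}F^\dag\Gamma_t,\qquad
G\equiv e^{-i\pi J_x}F^\dag .
\end{equation}
For a unit vector $a$, $Y(t)a$ is the state (\ref{Atilde}). By Eq.~(\ref{coherent}),
$Gb=(-i)^n\sum_{\alpha\in\cA}b_\alpha|\alpha,n\rangle$. We put
$z(t)=e^{\beta t+j\phi(t)}$, and set $\zeta=e^{-\gamma T}$ for $n=0$ and $\zeta=\tau/T$ for
$n>0$. Since $r\le T$, we have $\sqrt\zeta\le\epsilon(t)\le2$. We claim that
\begin{align}
D(t)U(t)&=z(t)\left[Y(t)F+O(\epsilon)\right],\label{as1}\\
U(T-t)D(t)^{-1}&=\frac{Z(T)}{z(t)}\left[G\Gamma_TY(t)^\dag+O(\epsilon)\right],\label{as2}\\
U(T)&=Z(T)\left[G\Gamma_TF+O(\zeta)\right].\label{as3}
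\end{align}

For $n=0$ the leading terms are exact on $V$, and the errors are the bounds on $W$. For
$n>0$, the eigenvalues of $J_z$ other than $j$ are at most $j-\frac12$. Hence on $V$
\begin{equation}
e^{s(J_z-j)}=F^\dag F+O(e^{-s/2})\quad(s\ge0),\qquad
e^{\pm i\theta_0J_x}=1+O(\tau/T).
\end{equation}
We insert these into Eqs.~(\ref{fact}) and (\ref{fact2}), with $s=\phi(t)$,
$\Phi-\phi(t)$ and $\Phi$ respectively. The contribution of $W$ has relative size
$O(e^{-js})$, which is also $O(e^{-s/2})$. Since $\tan(\theta/2)/\sin\theta$ increases with
$\theta$, we have $e^{\phi(t)}\ge\sin\theta/\sin\theta_0=r/\tau$. Replacing $t$ by $T-t$
gives $e^{\Phi-\phi(t)}\ge r/\tau$. Also $e^{\Phi/2}\ge T/\tau$. This proves the claim.

Let $\|G\Omega F\|$ denote the norm from $I_A$ to $I_B$. Eq.~(\ref{as3}) shows that
\begin{equation}
\frac{M(T)}{Z(T)}=\|G\Gamma_TF\|+O(\zeta),\qquad
\sigma=\limsup_{T\to\infty}\|G\Gamma_TF\| .
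\label{sigma}
\end{equation}
We have $0<\sigma<\infty$, because $G$ is bounded below and $F\ne0$.

Consider an $\eta$-maximal pair, with its phase chosen so that $\langle B|A\rangle>0$. Write
$u=|A(0)\rangle$ and $\langle B(T)|=I_B(v,\cdot)$, and define two bounded vectors in
$\ell^2(\cA)$:
\begin{equation}
a\equiv Fu,\qquad c\equiv\sigma^{-1}\Gamma_T^\dag G^*v .
\end{equation}
Here $G^*$ is the adjoint with respect to $I_B$; likewise $F^*$ will be the adjoint with
respect to $I_A$. Eqs.~(\ref{as1})--(\ref{as3}) give
\begin{align}
\frac{\langle B(t)|\Op_t|A(t)\rangle}{\sigma Z(T)}
&=c^\dag Y(t)^\dag\Op\,Y(t)\,a+O(\epsilon)\|\Op\|_Q,\label{num}\\
\frac{\langle B|A\rangle}{\sigma Z(T)}&=c^\dag a+O(\zeta).\label{den}
\end{align}
In particular $\re c^\dag a\ge1-\eta'$, where $\eta'=\eta+C_1\zeta$ for a constant
$C_1>0$. We take $T_0$ so large that $\eta'\le3/4$. Then $|a|$ is bounded below.

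To prove Eq.~(\ref{bound}) it now suffices to show that
\begin{equation}
c=\mu a+O(\sqrt{\eta'})\qquad\text{for a constant }\mu>0.
\label{goal}
\end{equation}
Indeed, set $|\tilde A(t)\rangle=Y(t)a/|a|$. Under Eq.~(\ref{goal}), the quantity (\ref{num})
equals $\mu|a|^2\langle\tilde A|_Q\Op|\tilde A\rangle+O(\epsilon+\sqrt{\eta'})\|\Op\|_Q$.
The quantity (\ref{den}) equals $\mu|a|^2+O(\sqrt{\eta'})$ and is at least $1/2$. Dividing,
and using $\sqrt{\eta'}=O(\sqrt\eta+\epsilon)$, we obtain Eq.~(\ref{bound}).

In case (a), $G$ is an isometry into $I_B$, so $\|G\Gamma_TF\|=\sigma$ for every $T$. The
vector $x=\sigma^{-1}G\Gamma_Ta$ has $\|x\|_B\le1$ and $\re I_B(v,x)\ge1-\eta'$. Hence
$\|x-v\|_B^2\le2\eta'$, and
\begin{equation}
c=\sigma^{-1}\Gamma_T^\dag G^*x+O(\sqrt{\eta'})=\sigma^{-2}a+O(\sqrt{\eta'}).
\end{equation}
This is Eq.~(\ref{goal}). By Eq.~(\ref{sigma}) every maximizing pair is $O(\zeta)$-maximal,
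and $\sqrt\zeta$ is absorbed into $\epsilon(t)$. If there is only one dominant energy, all
chains in $\cA$ have the same eigenvalue and length. Mixing them by $(G^*G)^{-1/2}$ then
preserves Eq.~(\ref{chain}) and makes the $|\alpha,n\rangle$ $I_B$-orthonormal. This proves
part (a).

\subsection{Arbitrary inner products: non-resonant case}

For $S\subset\cE$ let $\Pi_S$ be the projector in $\ell^2(\cA)$ onto the indices with
$E_\alpha\in S$. We put $a_S=\Pi_Sa$, $c_S=\Pi_Sc$ and $p_S=c_S^\dag a_S$, and write
$a_E,c_E,p_E$ when $S=\{E\}$.

Fix $E_0\in\cE$. Non-resonance means that the differences $E-E_0$, $E\neq E_0$, are linearly
independent over the rationals. By Kronecker's theorem~\cite[Ch.~XXIII]{HW}, any finite
number of the phases $e^{-i(E-E_0)T}$ can be brought arbitrarily close to prescribed values
at arbitrarily large $T$. So every $\Omega=\sum_E\omega_E\Pi_E$ with $|\omega_E|=1$ is a
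strong limit of operators $\Gamma_T$, $T\to\infty$, up to overall phases. The operator norm
is lower semicontinuous under strong limits, so
\begin{equation}
\|G\Omega F\|\le\sigma\qquad\text{for all such }\Omega .
\label{torus}
\end{equation}
We use this inequality twice.

First we choose $\Omega=\Gamma_T\sum_E\omega_E\Pi_E$ with $\omega_Ep_E=|p_E|$. Then
$\sum_E|p_E|=\sigma^{-1}I_B(v,G\Omega Fu)\le1$, and therefore
\begin{equation}
\sum_E\left(|p_E|-\re p_E\right)\le\eta' .
\label{positive}
\end{equation}

Next we choose $\Omega=\Gamma_T(1-2\Pi_S)$. Put $x_S=\sigma^{-1}G\Gamma_Ta_S$ and
$x=x_{\cE}$, so that $I_B(v,x_S)=p_S$. Eq.~(\ref{torus}) gives $\|x\|_B\le1$ and
$\|x-2x_S\|_B\le1$. From $\re I_B(v,x)\ge1-\eta'$ we get $\|x-v\|_B^2\le2\eta'$ and
$1-\|x\|_B^2\le2\eta'$. Expanding $\|x-2x_S\|_B^2\le1$, we find
\begin{align}
\|x_S\|_B^2&\le\re I_B(x,x_S)+\frac{\eta'}2
\le|p_S|+\sqrt{2\eta'}\,\|x_S\|_B+\frac{\eta'}{2}\nonumber\\
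&\le|p_S|+\frac12\|x_S\|_B^2+\frac32\eta' .
\end{align}
Thus $\|x_S\|_B^2\le2|p_S|+3\eta'$. The vectors $y_S=F^*c_S$ obey $I_A(y_S,u)=p_S$, and
$y_{\cE}-2y_S=\sigma^{-1}(G\Omega F)^*v$. So the same argument gives
$\|y_S\|_A^2\le2|p_S|+3\eta'$. Since $G$ and $F^*$ are bounded below, there is a constant
$\kappa>0$ such that
\begin{equation}
\kappa\left(|a_S|^2+|c_S|^2\right)\le4|p_S|+6\eta'\qquad\text{for all }S\subset\cE .
\label{balance}
\end{equation}

Now let $S$ be the set of energies with $\kappa(|a_E|^2+|c_E|^2)\ge8|p_E|$. For this $S$ the
term $4|p_S|$ is at most half of the left side of Eq.~(\ref{balance}), so
\begin{equation}
|a_S|^2+|c_S|^2\le12\eta'/\kappa .
\label{bad}
\end{equation}
We define a positive operator $q=\bigoplus_Eq_E$ on $\ell^2(\cA)$ by $q_E=1$ for $E\in S$,
and
\begin{equation}
q_E\equiv\frac{c_Ec_E^\dag}{|p_E|}+1-\frac{a_Ea_E^\dag}{|a_E|^2}\qquad(E\notin S).
\end{equation}
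For $E\notin S$ we have $p_E\neq0$, and both $|a_E|^2$ and $|c_E|^2$ are less than
$8|p_E|/\kappa$. So $\|q_E\|\le1+8/\kappa$. Moreover $q_E$ is the identity on the orthogonal
complement of the span of $a_E$ and $c_E$. On that span, which has dimension at most two,
its determinant is $|p_E|/|a_E|^2>\kappa/8$. Hence $q$ and $q^{-1}$ are bounded in terms of
$\kappa$ alone.

For $E\notin S$ we have $q_Ea_E=c_E\,p_E/|p_E|$, so
\begin{equation}
|q_Ea_E-c_E|^2=\frac{|c_E|^2}{|p_E|}\cdot2\left(|p_E|-\re p_E\right)
\le\frac{16}{\kappa}\left(|p_E|-\re p_E\right).
\end{equation}
Summing with Eq.~(\ref{positive}), and using Eq.~(\ref{bad}) on $S$, we obtain
\begin{equation}
|qa-c|^2\le40\,\eta'/\kappa .
\label{qac}
\end{equation}

We now change the chain basis for $\alpha\in\cA$:
\begin{equation}
|\alpha,k\rangle\ \to\ \sum_{\alpha'\in\cA}(q^{-1/2})_{\alpha'\alpha}|\alpha',k\rangle .
\end{equation}
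Because $q$ mixes only chains with equal eigenvalue and length, Eq.~(\ref{chain}) is
preserved, and the operators $J_x,J_y,J_z$ and $D(t)$ are unchanged. We have
$F\to q^{1/2}F$, $G\to Gq^{-1/2}$, $Y\to Yq^{-1/2}$ and $Y^\dag\to q^{1/2}Y^\dag$. The
leading terms of Eqs.~(\ref{num}) and (\ref{den}) are therefore unchanged, and the norms
change only by bounded factors. The new vectors are $q^{1/2}a$ and $q^{-1/2}c$. By
Eq.~(\ref{qac}) they satisfy Eq.~(\ref{goal}) with $\mu=1$. This proves part (b).

\subsection{Arbitrary inner products: resonant case}

Let $E_1,\dots,E_d$ be the energies that occur in Eq.~(\ref{resonance}) with non-zero
integers $m_1,\dots,m_d$. They are distinct, so $d\ge3$. We can choose non-zero complex
numbers $w_l$ with
\begin{equation}
\sum_lw_l=0,\qquad\omega_*\equiv\prod_l(w_l/|w_l|)^{2m_l}\ne1 .
\end{equation}
Indeed, the $d$-tuples of phases whose convex hull contains $0$ in its interior form a
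non-empty open set, and the product is not constant on any open set. For such phases, $0$
is a combination with strictly positive coefficients $|w_l|$.

Pick a chain $\alpha_l\in\cA$ for each $E_l$, and put $u=\sum_l|\alpha_l,0\rangle$. Let
$I(v,\cdot)$ be the functional that multiplies the coefficient of $|\alpha_l,n\rangle$ by
$i^nw_l$ and sums over $l$. Then $I(v,u)=0$: for $n=0$ this is $\sum_lw_l=0$, and for $n>0$
it is immediate. Let $\pi_u$ and $\pi_v$ be the $I$-orthogonal projectors onto $u$ and $v$.
For small $\delta>0$ we define
\begin{equation}
L\equiv\delta\pi_u+\delta^{-1}\pi_v+(1-\pi_u-\pi_v),\qquad
I_A=I_B\equiv I(L\,\cdot\,,L\,\cdot\,).
\end{equation}
The normalized pairs are $|A(0)\rangle=L^{-1}u'$ and $\langle B(T)|=I(v',L\,\cdot\,)$, where
$u'$ and $v'$ are $I$-unit vectors. We have $\delta L^{-1}=\pi_u+O(\delta)$ and
$\delta L=\pi_v+O(\delta)$. So Eq.~(\ref{as3}) gives
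\begin{align}
\delta^2\langle B|A\rangle/Z(T)&=\nu\,g(T)+O(\delta+\zeta),\label{res1}\\
\delta^2\langle B(t)|P_{E_l}|A(t)\rangle/Z(T)&=\nu\,w_le^{-iE_lT}+O(\delta+\zeta),\label{res2}
\end{align}
with constants independent of $\delta$. Here $g(T)=\sum_lw_le^{-iE_lT}$ and
$\nu=I(v',v)I(u,u')/(\|u\|^2\|v\|^2)$. The maximum of $|\nu|$ is
$\nu_0=1/(\|u\|\|v\|)$.

The number $g_0=\limsup_{T\to\infty}|g(T)|$ is positive, since $|g|^2$ has mean value
$\sum_l|w_l|^2$. Eq.~(\ref{res1}) gives $\delta^2\sigma=\nu_0g_0+O(\delta)$. For small
$\delta$ and large $T$, every $\frac12$-maximal pair therefore has
$|\nu g(T)|\ge\nu_0g_0/4$. Dividing Eq.~(\ref{res2}) by Eq.~(\ref{res1}), we get
\begin{equation}
\langle P_{E_l}\rangle^{BA}=\hat p_l+O(\delta+\zeta),\qquad
\hat p_l\equiv w_le^{-iE_lT}/g(T).
\end{equation}
These numbers satisfy
\begin{equation}
\frac{|w_l|}{\sum_{l'}|w_{l'}|}\le|\hat p_l|\le\frac{4|w_l|}{g_0},\qquad
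\prod_l(\hat p_l/|\hat p_l|)^{2m_l}=\omega_* ,
\end{equation}
where the last equality follows from Eq.~(\ref{resonance}). These conditions define a
compact subset of $\mathbb C^d$ that does not depend on $\delta$ or $T$. It contains no real
point, because $\omega_*\ne1$. So $\max_l|\im\hat p_l|\ge2c_0$ for some $c_0>0$. Fixing
$\delta$ small and then taking $T$ large proves part (c), and completes the proof of
Theorem~3.

\section{Discussion}

We have shown that the maximization principle needs neither a diagonalizable Hamiltonian
nor a normalization adapted to the Hamiltonian. In the first case the price is a
time-dependent inner product, which Theorem~2 shows to be necessary when a dominant
eigenvalue is defective. In the second case reality holds up to an error that is small far
from both ends, and non-resonance is the exact condition for this to be true for all
normalizations.

At an exceptional point the selected history has a simple form. A single diagonalizable
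level is stationary, but a single chain behaves as a spin $n/2$ that turns through the
angle $\pi-2\theta_0$ between the initial and final times. By Eq.~(\ref{coherent}), the
normalized matrix element of the projector onto $|\alpha,k\rangle$ is the probability
\begin{equation}
\binom nk s^k(1-s)^{n-k},\qquad s=\frac12+\frac{t-T/2}{2R}.
\end{equation}
For large $T$ the parameter $s$ approaches $t/T$, the fraction of the total duration that
has elapsed. Theorem~3 shows that this law is independent of the normalizations in that
limit.

With several dominant energies, the selection of $T$ in Theorem~3(b) cannot be dropped. Let
$\Hh$ be a non-normal $2\times2$ matrix with real eigenvalues $\pm\omega\neq0$, and let
$I_A=I_B=I$. Since $U(T)=\cos\omega T-i(\Hh/\omega)\sin\omega T$ has unit determinant,
\begin{equation}
M^2+M^{-2}=2+\left(\frac{\Tr\Hh^\dag\Hh}{\omega^2}-2\right)\sin^2\omega T ,
\end{equation}
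and the bracket is positive. Where $M>1$, first-order perturbation of the largest singular
value gives $\im\langle\Hh\rangle^{BA}=d\ln M/dT$ for the maximizing pair. This is non-zero
unless $\sin2\omega T=0$, although $\Hh$ is Hermitian in every proper inner product. The role
of the level spacings is thus opposite to that in the periodic theory~\cite{NN2022}. There
rational ratios are used to align the phases, while here they are the obstruction.

The definition of $I_Q$ leaves the normalization of the eigenstates free, and in
Theorem~3(b) the maximization adjusts this freedom. For finite $\cA$ the outcome is
generically independent of the pair. To see this, note that by Eqs.~(\ref{sigma}) and
(\ref{torus}), $\sigma^2$ is the maximum of $\xi^\dag f\xi$, where $f=FF^*$ and $\xi$ runs
over the compact set of vectors $\Omega^\dag G^*v$ with $\|v\|_B\le1$. This is a convex
function of $f$, so it is differentiable at almost every $f$. At such a point the maximizing
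$\xi$ is unique up to a phase. As $\eta'\to0$, the vector $\sigma c$ tends to this $\xi$ up
to a phase, and $a=fc+O(\sqrt{\eta'})$. The operator $q$ built from the limiting vectors then
serves all pairs, with an error that tends to zero.

Theorem~3 also reaches systems that have no proper inner product equivalent to the usual
one. An example is the oscillator $\Hh=e^{-i\chi_1}\hat p^2+e^{-i\chi_2}\hat x^2$ with
$0<\chi_1,\chi_2<\pi$ and $\chi_1\ne\chi_2$. The norms of its spectral projectors are
unbounded~\cite{DK}. But $i\Hh$ is sectorial with compact resolvent, so $U(t)$ is compact for
$t>0$ and part (a) applies with the $L^2$ normalization. Here the dominant eigenvalue is
simple, and the statement reduces to the familiar dominance of one state. The new content of
Theorem~3 lies in the cases with several dominant states or with Jordan chains, where the
emergent state has non-trivial dynamics.

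Some questions remain open. We have not treated time-dependent Hamiltonians or a continuous
dominant spectrum. Also, although the constant in Eq.~(\ref{qac}) does not involve the
number of dominant energies, we have given no bound on the durations needed to make $\eta$
small. Such a bound would depend on the Diophantine properties of those energies.

\end{document}
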